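\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Bd}{\mathfrak{B}_d}
\newcommand{\GL}{\mathrm{GL}(d,\Z)}
\newcommand{\id}{\mathrm{id}}
\newcommand{\exend}{\hfill $\Diamond$}

\begin{document}

\title{A Classification of the Extended Symmetry Groups of Bijective Substitutions}
\author{Claude}
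\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B10, 37B52, 52C23, 20H15}
\keywords{Extended symmetries, normalisers, digit substitutions, rigidity}

\begin{abstract}
We determine all extended symmetry groups of aperiodic, primitive, bijective substitutions in $\Z^d$, for arbitrary expansive matrices and digit sets. They are exactly the groups $\Z^d\rtimes_\psi H$, where $H$ is finite and $\psi\colon H\to\GL$ is any homomorphism. We also determine which actions on a given alphabet occur. The classification rests on a rigidity theorem: a conjugacy between two such hulls is a letter exchange followed by a shift, even if the two substitutions have different expansive matrices. From this, we derive a criterion for extended symmetries without geometric hypotheses, and an algorithm that finds all of them.
\end{abstract}

\maketitle

\section{Introduction}

Two groups measure how symmetric a $\Z^d$-subshift $\X$ is. The \emph{symmetry group} $\mathcal{S}(\X)$ is the centraliser of the shift action among the homeomorphisms of $\X$, and the \emph{extended symmetry group} $\mathcal{R}(\X)$ is its normaliser; see \cite{BRY}. The second group also records rotations, reflections and shears, since $\mathcal{R}(\X)/\mathcal{S}(\X)$ embeds into $\GL$ when $\X$ is aperiodic.

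For bijective substitutions, the centraliser is well understood. It has the form $\Z^d\times G$ with $G$ a finite group of letter exchanges, and every finite $G$ appears; see \cite{LM,Fra,DDMP,Cab}. For the normaliser, one would like to answer the following.
\begin{enumerate}
\item Which groups are extended symmetry groups of bijective substitutions, and on which alphabets?
\item How can one read off this group from the substitution?
\end{enumerate}

Our starting point is the work of Bustos, Luz and Ma\~nibo \cite{BLM} on block substitutions, for which the linear parts lie in the hyperoctahedral group $W_d$ by \cite{B}. Their main theorem realises $(\Z^d\rtimes P)\times G$ for every finite group $G$ and every $P\leqslant W_d$. They also construct certain other extensions, in dimensions large enough for $P$ to act by permuting coordinates. Their criterion for the second question requires, among other things, that the linear part commutes with the expansive matrix, and they ask how to remove the geometric constraints \cite[Sec.~4]{BLM}.

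Later work moved to general digit sets. Cabezas \cite{Cab} proved that $\mathcal{R}(\X)$ is virtually $\Z^d$ when the convex hull of the digit tile is a polytope and further hypotheses hold, and made this effective for scalar expansions. Cabezas and Leroy \cite{CL} decided conjugacy for substitutions with a common expansive matrix. For non-bijective block substitutions, the extended symmetries that permute supertiles are computed in \cite{BLM2}. Without bijectivity, the linear parts can fill all of $\GL$; see \cite{CP}, and \cite{GP} for Toeplitz shifts over other groups.

Here, we answer both questions for all aperiodic, primitive, bijective digit substitutions. Theorem~\ref{thm:real} lists the possible groups together with their actions on the alphabet. As abstract groups, they are precisely
\[
\Z^d\rtimes_\psi H,\qquad H\text{ finite},\quad \psi\colon H\to\GL\text{ a homomorphism};
\]
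see Corollary~\ref{cor:class}. The main theorem of \cite{BLM} is the existence statement for $H=P\times G$ with $P\leqslant W_d$. We obtain every finite subgroup of $\GL$ and every finite extension of it, split or not, in the given dimension, and we show that nothing else occurs. The latter follows from Theorem~\ref{thm:rigid}, by which all conjugacies and extended symmetries have radius zero up to a shift. We need neither the polytope condition nor any relation between the expansive matrices. The second question is answered by Theorems~\ref{thm:commute} and \ref{thm:symmetric} and the algorithm in Section~\ref{sec:crit}.

Several tools are borrowed. Renormalising a block map by the substitution goes back to \cite{HP}; compare \cite{ST,CQY}. Convex hulls of supports are used in \cite{Cab} to study nondeterministic directions, and placing columns along free orbits is the method of \cite{BLM}. The step which we believe to be new is to factorise supports as Minkowski sums. This shows that two competing expansive matrices generate a semigroup of polynomial growth, and any relation in that semigroup forces rigidity.

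\section{Bijective digit substitutions}

\subsection{Setting and basic properties}

Alphabets are finite, $S_\A$ is the symmetric group of $\A$, and $\sigma_n(x)_m=x_{m+n}$ is the shift on $\A^{\Z^d}$. We assume that every letter occurs in the subshift under consideration. A subshift is \emph{aperiodic} if $\sigma_nx\neq x$ for all its elements $x$ and all $n\neq0$. In this case, $\mathcal{R}(\X)$ consists of the homeomorphisms $f$ with $f\sigma_n=\sigma_{An}f$ for some $A\in\GL$ and all $n$, and $\mathcal{S}(\X)$ is the subgroup where $A=\I$.

\begin{definition}
Let $M$ be a non-singular integer matrix, let $F$ be a complete set of representatives of $\Z^d/M\Z^d$, and let $\theta_j\colon\A\to\A'$ be a bijection for each $j\in F$. The \emph{rule} with \emph{matrix} $M$, \emph{support} $F$ and \emph{columns} $\theta_j$ is the map between full shifts given by
\[
\theta(x)_{Mm+j}=\theta_j(x_m)\qquad(m\in\Z^d,\ j\in F).
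\]
\end{definition}

One has $\theta\sigma_n=\sigma_{Mn}\theta$. If $\eta$ is a rule with matrix $N$ and support $F'$, then $\theta\eta$ is a rule with matrix $MN$ and support $F+MF'$. The rule $\sigma_c\theta$ has support $F-c$. We write $\theta\equiv\eta$ if $\theta=\sigma_c\eta$ for some $c$; this relation is compatible with composition. For $A\in\GL$ and a bijection $\pi$ of alphabets, define
\[
f_{A,\pi}(x)_{An}=\pi(x_n).
\]
The rules with matrix $A$ are the maps $\sigma_cf_{A,\pi}$. We identify $\pi$ with the \emph{letter exchange} $f_{\I,\pi}$.

A \emph{bijective substitution} is a rule $\varrho$ from $\A^{\Z^d}$ to itself, with support $D$ and with a matrix $Q$ whose eigenvalues have modulus greater than $1$, such that the supports
\[
D_k=D+QD+\dots+Q^{k-1}D
\]
of $\varrho^k$ contain arbitrarily large cubes. The last condition is what makes the hull non-empty; it is equivalent to the usual F\o lner assumption \cite{CL}. Since $D_{k+1}$ contains a translate of $D_k$, any finite set fits into $D_k$ for all large $k$. We speak of a \emph{block substitution} if $Q=\mathrm{diag}(L_1,\dots,L_d)$ and $D$ is a translate of $\prod_i\{0,\dots,L_i-1\}$.

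The patterns $\varrho^k(a)$ on $D_k$ are the \emph{level-$k$ supertiles}, and their subpatterns, up to translation, are called \emph{legal}. The \emph{hull} $\X_\varrho$ consists of the configurations all of whose finite patterns are legal. If all supertiles of some level contain all letters, $\varrho$ is \emph{primitive}. The following is standard; compare \cite{Cab}.

\begin{fact}\label{fact:basic}
Let $\varrho$ be primitive. Then $\X_\varrho$ is minimal, it contains $\varrho(\X_\varrho)$, and it equals $\X_{\varrho^k}$ for all $k\geqslant1$. Its elements are tiled by supertiles of any given level, and contain all legal patterns. Any configuration that contains supertiles of arbitrarily large level contains all legal patterns. \qed
\end{fact}

Let $\Bd$ be the class of primitive, bijective substitutions in $\Z^d$ with aperiodic hull. The data of a second substitution $\varrho'$ are denoted by $\A',Q',D'$. For $e=(A,\pi)\in\GL\times S_\A$, put $\varrho^e=f_e\varrho f_e^{-1}$. This substitution has matrix $AQA^{-1}$, support $AD$, the column $\pi\varrho_j\pi^{-1}$ at position $Aj$, and hull $f_e(\X_\varrho)$.

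Aperiodicity will mostly be used in the following form.

\begin{lemma}\label{lem:two}
Let $\X$ be aperiodic. If $\tau\in S_\A$ and $x_{m'}=\tau(x_m)$ for all $x\in\X$, then $m'=m$ and $\tau=\id$.
\end{lemma}

\begin{proof}
Shift invariance gives $x_{n+r(m'-m)}=\tau^r(x_n)$ for all $n$ and $r\geqslant 0$. Hence $|\A|!\,(m'-m)$ is a period, so $m'=m$. Since all letters occur, $\tau=\id$.
\end{proof}

\subsection{Embeddings and division}

In this subsection, all subshifts are minimal and aperiodic.

\begin{definition}
Let $M$ be a non-singular integer matrix. An \emph{$M$-embedding} is a continuous injection $\theta\colon\X\to\Y$ such that $\theta\sigma_n=\sigma_{Mn}\theta$ for all $n$, and $\sigma_n\theta(\X)\cap\theta(\X)=\varnothing$ for $n\notin M\Z^d$. A position $n$ is \emph{simple} for $\theta$ if there are $m\in\Z^d$ and a bijection $\tau$ of the alphabets with $\theta(x)_n=\tau(x_m)$ for all $x\in\X$.
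\end{definition}

By minimality, the sets $\sigma_c\theta(\X)$ with $c\in\Z^d/M\Z^d$ form a clopen partition of $\Y$. In particular, embeddings with $M\in\GL$ are homeomorphisms, and the $\I$-embeddings are the conjugacies. An $M$-embedding composed with an $N$-embedding is an $MN$-embedding. For a simple position $n$, the pair $(m,\tau)$ is unique by Lemma~\ref{lem:two}, and
\begin{equation}\label{eq:simple}
\theta(x)_{n+Mu}=\tau(x_{m+u})\qquad\text{for all }u\in\Z^d.
\end{equation}

\begin{lemma}\label{lem:rule}
\begin{enumerate}
\item An embedding is the restriction of a rule with the same matrix if and only if all its positions are simple. This rule is unique.
\item A rule with matrix $M$ which maps $\X$ into $\Y$ restricts to an $M$-embedding.
\end{enumerate}
\end{lemma}

\begin{proof}
If all positions are simple, Eq.~\eqref{eq:simple} shows that each coset of $M\Z^d$ contains exactly one position with $m=0$. These positions and their bijections $\tau$ define the rule, and no other choice is possible. The converse is clear.

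For (2), only the disjointness needs proof. Let $\theta$ have support $F$, and suppose that $\sigma_n\theta(\X)$ meets $\theta(\X)$. Both sets are minimal under $M\Z^d$, so they coincide, and $g=\theta^{-1}\sigma_n\theta$ maps $\X$ to itself. For $j\in F$, write $j+n=j'+Mm_j$ with $j'\in F$. Then $g(x)_0=\theta_j^{-1}\theta_{j'}(x_{m_j})$ for all $x\in\X$. By Lemma~\ref{lem:two}, $m_j=m$ does not depend on $j$. Thus $F+n=F+Mm$, and $n=Mm$ because $F$ is finite.
\end{proof}

Part (2) is recognisability, which holds far more generally \cite{Sol}. From now on, we say that an embedding \emph{is} a rule if it is the restriction of one. By part (1), an identity between rules that holds on $\X$ is an identity of supports and columns.

\begin{lemma}\label{lem:div}
Let $\theta\colon\Y\to\mathbb{W}$ be an $M$-embedding and $\zeta\colon\X\to\mathbb{W}$ an $N$-embedding, with $N\Z^d\subseteq M\Z^d$. Then
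\[
\zeta=\sigma_c\theta\eta
\]
for some $c\in\Z^d$ and some $M^{-1}N$-embedding $\eta\colon\X\to\Y$. If $\zeta$ is a rule and $\theta$ has at least one simple position, then $\eta$ is a rule.
\end{lemma}

\begin{proof}
The set $\zeta(\X)$ is minimal under $N\Z^d$, and the clopen sets $\sigma_c\theta(\Y)$ are invariant under this group. So $\zeta(\X)$ lies in one of them, and we put $\eta=\theta^{-1}\sigma_{-c}\zeta$. Then $\eta\sigma_n=\sigma_{M^{-1}Nn}\eta$. If $\sigma_n\eta(x)=\eta(x')$, then $\sigma_{Mn}\zeta(x)=\zeta(x')$, whence $n\in M^{-1}N\Z^d$. So $\eta$ is an embedding. Finally, Eq.~\eqref{eq:simple} for $\theta$ gives
\[
\eta(x)_{m+u}=\tau^{-1}\big(\zeta(x)_{n+Mu-c}\big)\qquad\text{for all }u\in\Z^d.
\]
If $\zeta$ is a rule, every position is therefore simple for $\eta$.
\end{proof}

To apply this lemma, we need inclusions of lattices. Let $\cO(Q)$ be the set of subgroups of $\Z^d$ that contain $Q^k\Z^d$ for some $k$. Note that $\Lambda\in\cO(Q)$ implies $Q\Lambda\in\cO(Q)$.

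\begin{lemma}\label{lem:open}
Let $\varrho,\varrho'\in\Bd$.
\begin{enumerate}
\item If $\Lambda\in\cO(Q)$ has index $N$, then $Q^\ell\Z^d\subseteq\Lambda$ for all $\ell\geqslant d\log_2N$.
\item If $\X_\varrho$ and $\X_{\varrho'}$ are conjugate, then $\cO(Q)=\cO(Q')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The groups $\Lambda_\ell=Q^\ell\Z^d+N\Z^d$ decrease, have index at most $N^d$, and satisfy $\Lambda_{\ell+1}=Q\Lambda_\ell+N\Z^d$. They are thus constant from the first repetition onwards, and in particular for $\ell\geqslant d\log_2N$. They lie in $\Lambda$ for large $\ell$, which proves (1).

For (2), let $f\colon\X_\varrho\to\X_{\varrho'}$ be a conjugacy and put $h=|\A|!$. The kernels of the powers of $Q'$ on $(\Z/h\Z)^d$ are constant from some exponent $r$ onwards. Fix $\ell\geqslant r$, and define $p(x)\in\Z^d/Q'^\ell\Z^d$ by $f(x)\in\sigma_{p(x)}\varrho'^\ell(\X_{\varrho'})$. Then $p(\sigma_nx)=p(x)+n$, and $p(x)$ depends only on $x|_B$ for some finite set $B$.

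Choose $k$ and $n$ with $n+B\subseteq D_k$. Then $p(\sigma_n\varrho^kx)$ depends only on $x_0$, so it takes at most $|\A|$ values. Replacing $x$ by $\sigma_mx$ adds $Q^km$ to it. Hence the image of $Q^k\Z^d$ in $\Z^d/Q'^\ell\Z^d$ has order at most $|\A|$. For $v\in Q^k\Z^d$, we can thus write $hv=Q'^\ell u$ with $u\in\Z^d$. The choice of $r$ gives $Q'^ru\in h\Z^d$, and so $v\in Q'^{\ell-r}\Z^d$. As $\ell$ was arbitrary, $\cO(Q')\subseteq\cO(Q)$. The other inclusion follows by symmetry.
\end{proof}

\subsection{Symmetries and conjugacies}

We first show that a conjugacy becomes a rule after enough inflation. This has to hold at all positions, including those at the boundary of a supertile.

\begin{proposition}\label{prop:inflate}
Let $\varrho,\varrho'\in\Bd$ and let $f\colon\X_\varrho\to\X_{\varrho'}$ be a conjugacy. Then $f\varrho^k$ is a rule for all large $k$.
\end{proposition}

\begin{proof}
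We begin by finding one simple position. By the Curtis--Hedlund--Lyndon theorem, there is a finite set $B\ni0$ which is a window for both $f$ and $f^{-1}$. Choose $\ell$ such that $D'_\ell$ contains a translate of $B$. Then choose $k$ such that $Q^k\Z^d\subseteq Q'^\ell\Z^d$ and $v+(D'_\ell-D'_\ell)+B\subseteq D_k$ for some $v$. Lemma~\ref{lem:div} gives $f\varrho^k=\sigma_c\varrho'^\ell\eta$. So all configurations $f(\varrho^kx)$ are tiled by level-$\ell$ supertiles of $\varrho'$, at positions that do not depend on $x$.

Let $S$ be the support of the supertile that covers $v$. Then $S+B\subseteq D_k$. Pick $n$ with $n+B\subseteq S$. Since $n+B\subseteq D_k$, one has $f(\varrho^kx)_n=\tau(x_0)$ for a map $\tau\colon\A\to\A'$. Conversely, the letter $f(\varrho^kx)_n$ determines the whole supertile on $S$, hence $\varrho^k(x)_n$, and hence $x_0$. So $\tau$ is injective. By symmetry, $|\A|=|\A'|$, and $n$ is simple for $f\varrho^k$.

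Applying this to $f^{-1}$, we find $\ell$ such that $f^{-1}\varrho'^\ell$ has a simple position. For all large $k$, we may divide the rule $\varrho^k$ by this embedding. Lemma~\ref{lem:div} yields $\varrho^k=\sigma_cf^{-1}\varrho'^\ell\eta$ with a rule $\eta$. Thus $f\varrho^k=\sigma_c\varrho'^\ell\eta$ is a rule.
\end{proof}

The next statement is known; see \cite[Prop.~5.1]{Cab} and, for the free action, \cite[Sec.~2.2]{BLM}. We include the short proof.

\begin{proposition}\label{prop:cent}
Let $\varrho\in\Bd$ and let $G$ be the group of letter exchanges that preserve $\X_\varrho$. Then some power of $\varrho$ commutes with all of $G$, the group $G$ acts freely on $\A$, and $\mathcal{S}(\X_\varrho)=\Z^d\times G$.
\end{proposition}

\begin{proof}
For $g\in G$, Lemma~\ref{lem:div} gives $g\varrho=\sigma_c\varrho g^*$, where $g^*$ is a rule with matrix $\I$. Absorbing a shift into $\sigma_c$, we may take $g^*\in G$, and a comparison of supports gives $c=0$. As $g^*=\varrho_j^{-1}g\varrho_j$ for $j\in D$, the map $g\mapsto g^*$ permutes $G$. So some power $\varrho^k$ commutes with $G$, and we may replace $k$ by any multiple.

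If $g(a)=a$, then $g$ fixes $\varrho^k(a)$, which contains all letters for large $k$. Hence $g=\id$. Now let $h\in\mathcal{S}(\X_\varrho)$. For large $k$, the map $h\varrho^k$ is a rule, so $h\varrho^k=\sigma_c\varrho^kg=\sigma_cg\varrho^k$ for some $c$ and some $g\in G$. The symmetries $h$ and $\sigma_cg$ agree at a point, and thus everywhere by minimality. The product is direct by Lemma~\ref{lem:two}.
\end{proof}

This argument needs the same matrix on both sides. To compare different matrices, we count them. Let $\mathcal{M}(\varrho',\varrho)$ be the set of matrices $M$ of rules that map $\X_{\varrho'}$ into $\X_\varrho$, subject to the condition that $M\Lambda\in\cO(Q)$ for all $\Lambda\in\cO(Q')$. Write $\mathrm{div}(N)$ for the number of positive divisors of $N$.

\begin{proposition}\label{prop:count}
Let $\varrho,\varrho'\in\Bd$, and fix $k$ such that $D'_k$ lies in no affine hyperplane.
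\begin{enumerate}
\item If $M\in\mathcal{M}(\varrho',\varrho)$ and $\ell=\lceil d\log_2|\det(MQ'^k)|\rceil$, then $D_\ell=MD'_k+F$ for some finite set $F$.
\item There is a constant $C$ such that, for all $N\geqslant1$, at most $C\big(\mathrm{div}(N)\log(2N)\big)^d$ elements of $\mathcal{M}(\varrho',\varrho)$ have determinant $\pm N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\theta\colon\X_{\varrho'}\to\X_\varrho$ be a rule with matrix $M$. By Lemma~\ref{lem:open}, $Q^\ell\Z^d\subseteq MQ'^k\Z^d$. Lemma~\ref{lem:div} then gives $\varrho^\ell=\sigma_c\theta\varrho'^k\eta$ with a rule $\eta$. Comparing supports proves (1).

The convex hull $\Pi$ of $D'_k$ is a $d$-dimensional polytope with integer vertices. Fix linearly independent edge vectors $u_1,\dots,u_d$ of $\Pi$, and put
\[
V=\bigcup_{0\leqslant r<\ell}Q^r(D-D)\setminus\{0\},\qquad\text{so that}\qquad|V|\leqslant\ell\,|D|^2=O(\log(2N)).
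\]
We claim that each $Mu_s$ is parallel to an element of $V$. This is trivial for $d=1$, so let $d\geqslant2$ and suppose that it fails. The linear functionals whose maximum on $M\Pi$ is attained exactly on the edge belonging to $Mu_s$ form a non-empty, relatively open subset of the annihilator of $Mu_s$. No element of $V$ is killed by the whole annihilator, so one of these functionals, say $\xi$, vanishes nowhere on $V$. Then $\xi$ has a unique maximiser on each $Q^rD$ with $r<\ell$, and hence on their sum $D_\ell$. But it has at least two maximisers on $MD'_k+F$, which contradicts (1).

We can thus write $Mu_s=t_sv_s$, where $t_s$ is a positive integer and $v_s$ is one of at most $2|V|$ integer vectors with coprime entries. Taking determinants shows that $t_s$ divides $N\delta$, where $\delta=|\det(u_1,\dots,u_d)|$. There are therefore at most $2|V|\,\mathrm{div}(N)\,\mathrm{div}(\delta)$ choices for each $Mu_s$, and these $d$ vectors determine $M$.
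\end{proof}

\begin{theorem}\label{thm:rigid}
Let $\varrho,\varrho'\in\Bd$ and $A\in\GL$. Every homeomorphism $f\colon\X_\varrho\to\X_{\varrho'}$ with $f\sigma_n=\sigma_{An}f$ for all $n$ is of the form $f=\sigma_cf_{A,\pi}$, for a unique $c\in\Z^d$ and a unique bijection $\pi\colon\A\to\A'$.
\end{theorem}

\begin{proof}
We have to show that $f$ is a rule; uniqueness then follows from Lemma~\ref{lem:rule}. Replacing $\varrho$ by $\varrho^{(A,\id)}$ and $f$ by $ff_{A,\id}^{-1}$, we may assume $A=\I$. By Proposition~\ref{prop:inflate}, we may pass to powers of $\varrho$ and $\varrho'$ for which $f\varrho$ and $f^{-1}\varrho'$ are rules.

Put $\X_1=\X_\varrho$, $\X_2=\X_{\varrho'}$, $Q_1=Q$ and $Q_2=Q'$. For all $s,t\in\{1,2\}$, one of the four rules $\varrho$, $f\varrho$, $f^{-1}\varrho'$ and $\varrho'$ maps $\X_t$ to $\X_s$ and has matrix $Q_t$. For a word $w=w_1\cdots w_r$ over $\{1,2\}$, their composition along
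\[
\X_{w_r}\longrightarrow\X_{w_{r-1}}\longrightarrow\cdots\longrightarrow\X_{w_1}\longrightarrow\X_1
\]
is a rule $\theta_w$ with matrix $Q_w=Q_{w_1}\cdots Q_{w_r}$. By Lemma~\ref{lem:open}, the family $\cO(Q)=\cO(Q')$ is stable under both matrices. So $Q_w$ belongs to $\mathcal{M}(\varrho,\varrho)$ or to $\mathcal{M}(\varrho',\varrho)$.

For words of length $r$, the number $N=|\det Q_w|$ takes at most $r+1$ values, all of which divide $|\det(QQ')|^r$. Both $\mathrm{div}(N)$ and $\log(2N)$ are thus bounded by polynomials in $r$. By Proposition~\ref{prop:count},
\begin{equation}\label{eq:growth}
\#\{Q_w: w\in\{1,2\}^r\}\ \text{ is bounded by a polynomial in }r.
\end{equation}
Hence there are distinct words $w,w'$ of equal length with $Q_w=Q_{w'}$. After cancelling their longest common suffix, we may assume that $w$ ends in $1$ and $w'$ ends in $2$.

Lemma~\ref{lem:div} now gives $\theta_w=\sigma_c\theta_{w'}g$, where $g\colon\X_1\to\X_2$ is a rule with matrix $\I$. In particular, $g$ is a conjugacy. The symmetry $g^{-1}f$ is a rule by Proposition~\ref{prop:cent}, and so is $f=g(g^{-1}f)$.
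\end{proof}

\section{Extended symmetries of bijective substitution shifts}

\subsection{Structure of the group}

For a subgroup $E\leqslant\GL\times S_\A$, let $P_E$ be its projection to $\GL$, and let $G_E=\{\pi:(\I,\pi)\in E\}$. For $\varrho\in\Bd$, define
\[
E(\varrho)=\{(A,\pi)\in\GL\times S_\A: f_{A,\pi}(\X_\varrho)=\X_\varrho\}.
\]

\begin{theorem}\label{thm:structure}
Let $\varrho\in\Bd$ and $E=E(\varrho)$. Then $E$ is finite and
\[
\mathcal{S}(\X_\varrho)=\Z^d\times G_E,\qquad\mathcal{R}(\X_\varrho)=\Z^d\rtimes E,
\]
where $(A,\pi)$ acts on $\Z^d$ by $A$. If $D_k$ lies in no affine hyperplane and $\ell=\lceil dk\log_2|\det Q|\rceil$, every $A\in P_E$ satisfies
\begin{equation}\label{eq:bound}
A(D_k-D_k)\subseteq D_\ell-D_\ell.
\end{equation}
If $\varrho$ is a block substitution, then $P_E\leqslant W_d$.
\end{theorem}

\begin{proof}
The description of the two groups is Theorem~\ref{thm:rigid} with $\varrho'=\varrho$. If $e=(A,\pi)\in E$, then $\varrho^e$ and $\varrho$ have the same hull. By Lemma~\ref{lem:open}, the group $AQ^r\Z^d=(AQA^{-1})^r\Z^d$ lies in $\cO(Q)$ for all $r$. So $A\in\mathcal{M}(\varrho,\varrho)$, and Proposition~\ref{prop:count} gives $D_\ell=AD_k+F$. This implies Eq.~\eqref{eq:bound}, which has finitely many solutions $A$ because $D_k-D_k$ spans $\mathbb{R}^d$.

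The last claim is due to Bustos \cite{B}, and it also follows from the proof of Proposition~\ref{prop:count}. When $D_\ell$ is a box, one may take the standard basis for $V$. So $A$ permutes the coordinate axes, and is a signed permutation matrix.
\end{proof}

\subsection{A criterion and an algorithm}\label{sec:crit}

A pair $e$ lies in $E(\varrho)$ exactly when $\varrho$ and $\varrho^e$ have the same hull, so we now characterise equality of hulls. We use two published results. A finitely generated cancellative semigroup of polynomial growth has a virtually nilpotent group of fractions \cite{Gri}. A solvable subgroup of $\mathrm{GL}(d,\mathbb{C})$ has a subgroup of finite index which is conjugate to a group of triangular matrices (Lie--Kolchin--Mal'cev; see \cite[Ch.~3]{Weh}). Neither is needed in Section~\ref{sec:real}.

\begin{theorem}\label{thm:commute}
Let $\varrho,\varrho'\in\Bd$ have the same alphabet. Then $\X_\varrho=\X_{\varrho'}$ if and only if $\varrho^k\varrho'^k\equiv\varrho'^k\varrho^k$ for some $k\geqslant1$.
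\end{theorem}

\begin{proof}
Assume the relation. Then $\varrho^{kr}\varrho'^{ks}\equiv\varrho'^{ks}\varrho^{kr}$ for all $r,s\geqslant1$. The image of any configuration under this rule contains a level-$kr$ supertile of $\varrho$, and it is tiled by level-$ks$ supertiles of $\varrho'$. For fixed $s$ and large $r$, one of the latter lies inside the former. So elements of $\X_\varrho$ contain supertiles of $\varrho'$ of arbitrarily large level. By Fact~\ref{fact:basic}, $\X_{\varrho'}\subseteq\X_\varrho$, and minimality gives equality.

Conversely, let both hulls equal $\X$, and let $\Sigma$ be the monoid generated by $Q$ and $Q'$. Its elements are matrices of rules from $\X$ to $\X$. It has polynomial growth by Eq.~\eqref{eq:growth}, applied with $f=\id$. For $M,M'\in\Sigma$, two distinct words of equal length in $M$ and $M'$ therefore have the same value. Cancelling a common suffix gives $M_1M=M_2M'$ with $M_1,M_2\in\Sigma$. Hence $\Gamma=\Sigma^{-1}\Sigma$ is a subgroup of $\mathrm{GL}(d,\mathbb{Q})$, and it is the group of fractions of $\Sigma$. By the two results above, $Q^k$ and $Q'^k$ are simultaneously triangularisable for some $k\geqslant1$. Their commutator $U\in\Gamma$ is then unipotent.

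The formula $U^r=\sum_{s<d}\binom{r}{s}(U-\I)^s$ shows that $U^r\in\GL$ for some $r\geqslant1$. Write $U^r=M_1^{-1}M_2$ with $M_1,M_2\in\Sigma$. Then $M_1\Z^d=M_2\Z^d$, and Lemma~\ref{lem:div} provides an extended symmetry of $\X$ with matrix $U^r$. By Theorem~\ref{thm:structure}, $U$ has finite order. Being unipotent, it equals $\I$.

Passing to powers, we may now assume that $QQ'=Q'Q$, and that $\varrho$ and $\varrho'$ commute with the group $G$ of Proposition~\ref{prop:cent}. Lemma~\ref{lem:div} gives $\varrho\varrho'\equiv\varrho'\varrho g$ with $g\in G$. By induction, $\varrho^k\varrho'\equiv\varrho'\varrho^kg^k$ for all $k\geqslant 1$. The choice $k=|G|$ completes the proof.
\end{proof}

The criterion of \cite[Sec.~3.2]{BLM} asks that $\pi$ conjugates the columns in the way in which $A$ moves them. We show that this condition detects all extended symmetries at once, provided that one chooses the right substitution for the hull.

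\begin{theorem}\label{thm:symmetric}
For every $\varrho\in\Bd$, there is $\tilde\varrho\in\Bd$ with the same alphabet and hull, and with matrix $\tilde Q$ and support $\tilde D$, such that $(A,\pi)\in E(\varrho)$ if and only if there is $c\in\Z^d$ with
\begin{equation}\label{eq:crit}
A\tilde Q=\tilde QA,\qquad A\tilde D+c=\tilde D,\qquad\pi\tilde\varrho_j\pi^{-1}=\tilde\varrho_{Aj+c}\quad\text{for all }j\in\tilde D.
\end{equation}
If $\varrho$ is a block substitution, $\tilde\varrho$ can be chosen to be one.
\end{theorem}

\begin{proof}
The finitely many substitutions $\varrho^e$ with $e\in E(\varrho)$ share their hull. By Theorem~\ref{thm:commute}, there is $k$ such that their $k$-th powers commute pairwise up to $\equiv$. Let
\[
\tilde\varrho=\prod_{e\in E(\varrho)}(\varrho^e)^k,
\]
in any order. Its matrix is a product of commuting expansive matrices, and hence is expansive. For each $r$, one has $\tilde\varrho^r\equiv\varrho^{kr}\eta_r$ with a rule $\eta_r$. So the supertiles of $\tilde\varrho$ contain those of $\varrho$, which shows that $\tilde\varrho$ is a primitive, bijective substitution. As it maps $\X_\varrho$ into itself, its supertiles are legal for $\varrho$, and the two hulls agree by minimality. In the block case, all factors are block substitutions by Theorem~\ref{thm:structure}, and so is their product.

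For $e=(A,\pi)$, the existence of $c$ as in Eq.~\eqref{eq:crit} means that $\tilde\varrho^e\equiv\tilde\varrho$. This implies $f_e(\X_\varrho)=\X_\varrho$. Conversely, conjugation by $f_e$ with $e\in E(\varrho)$ permutes the factors of $\tilde\varrho$, so $\tilde\varrho^e\equiv\tilde\varrho$.
\end{proof}

\begin{example}
Let $\A=\Z/2\Z$, and let $t_0t_1t_2\cdots=0110\cdots$ be the Thue--Morse sequence. Take $Q=\mathrm{diag}(4,2)$, and let the column at $(i,j)$ be the addition of $t_i+t_j$. This is the substitution of \cite[Fig.~2]{BLM}, up to a translation of the alphabet. The coordinate swap $A$ commutes with no power of $Q$. However, for $e=(A,\id)$, both $\varrho\varrho^e$ and $\varrho^e\varrho$ equal the $8\times8$ substitution with columns $t_i+t_j$. So $e\in E(\varrho)$, and this square substitution satisfies Eq.~\eqref{eq:crit} for $e$. \exend
\end{example}

Let $\delta_s$ denote the diameter of $D_s$ in the maximum norm. In a tiling by level-$s$ supertiles, every translate of $[-\delta_s,\delta_s]^d$ contains the supertile that covers its centre.

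\medskip\hrule\medskip
{\small\noindent\textbf{Algorithm.} The following procedure determines $\mathcal{R}(\X_\varrho)=\Z^d\rtimes E(\varrho)$.
\begin{itemize}
\item \textbf{Input:} the matrix, support and columns of some $\varrho\in\Bd$.
\item \textbf{Output:} the finite group $E(\varrho)$.
\end{itemize}
\begin{itemize}
\item[(1)] Find $k$ such that $D_k$ lies in no affine hyperplane. List all $e=(A,\pi)\in\GL\times S_\A$ for which $A$ satisfies Eq.~\eqref{eq:bound}.
\item[(2)] For each listed $e$, put $\varrho'=\varrho^e$, and run the following tests for $r=1,2,\dots$ until one of them applies.
\begin{itemize}
\item[(2.i)] Accept $e$ if $\varrho^r\varrho'^r\equiv\varrho'^r\varrho^r$.
\item[(2.ii)] Reject $e$ if, for some $s\leqslant r$, a level-$r$ supertile of $\varrho'$ contains a translate of $[-\delta_s,\delta_s]^d$ in which no level-$s$ supertile of $\varrho$ occurs.
\end{itemize}
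\item[(3)] Return the accepted pairs.
\end{itemize}}
\medskip\hrule\medskip

\begin{corollary}
The algorithm terminates and is correct. Moreover, it is decidable whether two given elements of $\Bd$ have conjugate hulls.
\end{corollary}

\begin{proof}
If $\X_\varrho=\X_{\varrho'}$, test (2.i) eventually applies by Theorem~\ref{thm:commute}, while (2.ii) never does by Fact~\ref{fact:basic}. If the hulls differ, (2.i) never applies. By Fact~\ref{fact:basic} and minimality, an element of $\X_{\varrho'}$ then contains no level-$s$ supertile of $\varrho$ for some $s$. Any cube of this element occurs in supertiles of $\varrho'$ of all large levels, so (2.ii) eventually applies. Thus step (2) decides equality of hulls, and Theorem~\ref{thm:structure} shows that step (1) omits nothing. By Theorem~\ref{thm:rigid}, conjugacy reduces to equality of hulls after one of finitely many renamings of the letters.
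\end{proof}

\subsection{Realisation}\label{sec:real}

A finite subgroup of $\GL$ need not preserve a box, so we first construct suitable digit sets. Given a finite group $P\leqslant\GL$, fix a $P$-invariant Euclidean norm in which all non-zero integer vectors have length at least $1$. For $P\leqslant W_d$, we take the standard norm.

\begin{lemma}\label{lem:digits}
There is a constant $C\geqslant1$ such that, for every $L>1$ with $L\equiv1\pmod{2|P|}$, there is a $P$-invariant set $D$ of representatives of $\Z^d/L\Z^d$ with
\begin{equation}\label{eq:balls}
\{n\in\Z^d:|n|<L/2\}\subseteq D\subseteq\{n\in\Z^d:|n|\leqslant CL\}.
\end{equation}
If $P\leqslant W_d$, one can take $D$ to be a cube.
\end{lemma}

\begin{proof}
For $P\leqslant W_d$, the cube of side $L$ centred at $0$ works. In general, pick one coset $u+L\Z^d$ from each $P$-orbit in $\Z^d/L\Z^d$, and let $K\leqslant P$ be its stabiliser. The vector
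\[
\frac{1-L}{|K|}\sum_{B\in K}Bu
\]
is integral, fixed by $K$, and congruent to $u$ modulo $L$. Let $u^*$ be a shortest $K$-fixed element of the coset. We may reduce modulo $L$ times the lattice of $K$-fixed integer vectors. So $|u^*|\leqslant CL$, where $C\geqslant 1$ bounds the covering radii of these finitely many lattices in their real spans.

The stabiliser of $u^*$ is exactly $K$. Hence the union $D$ of the orbits $Pu^*$ is a complete set of representatives. If one of the chosen cosets has an element of length less than $L/2$, this element is the only such one. It is thus fixed by $K$ and equals $u^*$. Together with $P$-invariance, this gives the first inclusion.
\end{proof}

\begin{theorem}\label{thm:real}
Let $d\geqslant1$ and $|\A|\geqslant2$. A subgroup $E\leqslant\GL\times S_\A$ equals $E(\varrho)$ for some $\varrho\in\Bd$ on the alphabet $\A$ if and only if
\begin{enumerate}
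\item[(i)] $E$ is finite,
\item[(ii)] $G_E$ acts freely on $\A$, and
\item[(iii)] $G_E$ is non-trivial if $|\A|=2$.
\end{enumerate}
In this case, $\varrho$ can be chosen with a scalar matrix. It can be chosen to be a block substitution if and only if $P_E\leqslant W_d$.
\end{theorem}

\begin{proof}
Conditions (i) and (ii), and the restriction for blocks, are necessary by Theorem~\ref{thm:structure} and Proposition~\ref{prop:cent}. Condition (iii) is necessary because the exchange of two letters commutes with every column. Now assume (i)--(iii), and write $P=P_E$ and $G=G_E$.

\smallskip\noindent\emph{The column group.}
Let $Z=\mathrm{cent}_{S_\A}(G)$. By (ii), $\A$ is a union of copies of $G$, on which $G$ acts from the left. The group $Z$ contains the permutations of the copies and the right multiplications on each single copy, so it is transitive. We claim that
\begin{equation}\label{eq:double}
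\mathrm{cent}_{S_\A}(Z)=G.
\end{equation}
If $G$ is trivial, then $|\A|\geqslant3$ and $Z=S_\A$ has trivial centre. Otherwise, each copy of $G$ is the set of points moved by some element of $Z$. A permutation $\pi$ that centralises $Z$ thus preserves each copy, so $g^{-1}\pi$ has a fixed point for some $g\in G$. Since $g^{-1}\pi$ centralises a transitive group, it is the identity. This proves Eq.~\eqref{eq:double}.

\smallskip\noindent\emph{The marked positions.}
Let $C$ be as in Lemma~\ref{lem:digits}, let $b_1,\dots,b_d$ be the standard basis, and put
\[
\mathcal{K}=\{A\in\GL:|Ab_i|\leqslant8C|b_i|\text{ for all }i\}.
\]
This set is finite and contains $P$. Finitely many proper subspaces do not cover $\Z^d$. So there is $v\in\Z^d$ with coprime entries such that the vectors $Av$ with $A\in\mathcal{K}$ are pairwise distinct. Let $T=\{0,1\}\cup\{3,6,\dots,3|Z|\}$ and
\[
S=\{(t+s)Bv:B\in P,\ s\in T\}.
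\]
Here, the integer $t>4C$ is so large that points with different $B$ are more than $3\max_{A\in\mathcal{K}}|Av|$ apart. Then $P$ acts freely on $S$, and all points of $S$ have length greater than $4C$. Moreover,
\begin{equation}\label{eq:marker}
A\in\mathcal{K},\quad c\in\Z^d,\quad AS+c=S\qquad\Longrightarrow\qquad A\in P.
\end{equation}
Indeed, $S$ contains $tv$, $(t+1)v$ and $(t+3)v$, and hence three points $p$, $p+Av$ and $p+3Av$. By the choice of $t$, they belong to the same $B$. So $Av$ is an integer multiple of $Bv$. As it has coprime entries, $Av=\varepsilon Bv$ with $\varepsilon=\pm1$. Then $T$ contains $s$, $s+\varepsilon$ and $s+3\varepsilon$ for some $s$. The only consecutive integers in $T$ are $0$ and $1$, so $\varepsilon=-1$ would force $-2\in T$. Thus $Av=Bv$ and $A=B$.

\smallskip\noindent\emph{The substitution.}
Choose $L\equiv1\pmod{2|P|}$ such that
\[
L/2>4C+\max_{j\in S}|j|,\qquad L^d>2|S|,\qquad L\geqslant4\max_i|b_i|.
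\]
Let $Q=L\I$, and take $D$ from Lemma~\ref{lem:digits}, a cube if $P\leqslant W_d$. Then $S\subseteq D$. Choose elements $z_s\in Z\setminus\{\id\}$ for $s\in T$, using each of them at least once. Define
\[
\varrho_{(t+s)Bv}=\tau z_s\tau^{-1}\quad\text{for }(B,\tau)\in E,\ s\in T,\qquad\qquad\varrho_j=\id\quad\text{for }j\in D\setminus S.
\]
Two choices of $\tau$ for the same $B$ differ by a right factor from $G$, which commutes with $z_s$. So $\varrho$ is well defined, and its non-identity columns sit exactly on $S$.

If $n=j+Lm$ with $j\in D$, then $|m|\leqslant|n|/L+C$. Iterating $n\mapsto m$, we reach a vector of length less than $3C<L/2$. This vector lies in $D$, so the next one is $0$. The increasing sets $D_k$ therefore exhaust $\Z^d$, and $\varrho$ is a bijective substitution. It is primitive because every element of the transitive group $Z$ is a column. By construction, $\varrho^e=\varrho$ for $e\in E$, so all $f_e$ with $e\in E$ preserve $\X_\varrho$.

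\smallskip\noindent\emph{Aperiodicity.}
Let $\Lambda$ be the set of $n\in\Z^d$ for which some $\tau_n\in S_\A$ satisfies $x_n=\tau_n(x_0)$ for all $x\in\X_\varrho$. By minimality, $\Lambda$ contains every period of every element of the hull. Suppose that $\Lambda\neq\{0\}$, and let $n$ be a shortest non-zero element. If $j+n=j'+Lm$ with $j,j'\in D$, the relation for $n$, applied to $\varrho(x)$ at position $j$, reads
\begin{equation}\label{eq:period}
\varrho_{j'}(x_m)=\tau_n\varrho_j(x_0)\qquad\text{for all }x\in\X_\varrho.
\end{equation}
So $m\in\Lambda$. Since $D+n\not\subseteq D$, some $j$ gives $m\neq0$. Hence $|n|\leqslant|m|\leqslant|n|/L+2C$, and thus $|n|\leqslant4C$.

Now $0$ and $n$ both lie in $D\setminus S$, so Eq.~\eqref{eq:period} with $j=0$ gives $\tau_n=\id$. As $S$ is finite, there is $j\in S$ with $j+n\notin S$, and $j+n\in D$ by the choice of $L$. For this $j$, Eq.~\eqref{eq:period} gives $\varrho_j=\id$, which is false. Hence $\varrho\in\Bd$ and $E\leqslant E(\varrho)$.

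\smallskip\noindent\emph{No further extended symmetries.}
Let $(A,\pi)\in E(\varrho)$. Since $A$ commutes with $Q$, Lemma~\ref{lem:div} gives $f_{A,\pi}\varrho=\sigma_c\varrho f_{A,\pi'}$ for some $c$ and $\pi'$. Comparing supports and columns, we get
\begin{equation}\label{eq:compare}
AD+c=D\qquad\text{and}\qquad\pi\varrho_j=\varrho_{Aj+c}\,\pi'\quad\text{for all }j\in D.
\end{equation}
For each $i$, there is an integer $r$ with $L/4\leqslant r|b_i|<L/2$. By Eq.~\eqref{eq:balls}, $0$ and $rb_i$ lie in $D$. So $rAb_i\in D-D$ has length at most $2CL$, which shows that $A\in\mathcal{K}$.

Since $|D|>2|S|$, there is $j\in D$ such that neither $j$ nor $Aj+c$ lies in $S$. This gives $\pi'=\pi$. Then Eq.~\eqref{eq:compare} shows that $\varrho_j=\id$ if and only if $\varrho_{Aj+c}=\id$, which means $AS+c=S$. By Eq.~\eqref{eq:marker}, $A\in P$. After multiplying $(A,\pi)$ by an element of $E$, we may thus assume $A=\I$. In this case, $c=0$ and $\pi$ commutes with all columns. So $\pi\in G$ by Eq.~\eqref{eq:double}, and $E(\varrho)=E$.
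\end{proof}

\begin{corollary}\label{cor:class}
Let $d\geqslant1$. The extended symmetry groups of aperiodic, primitive, bijective substitutions in $\Z^d$ are, up to isomorphism, exactly the groups
\[
\Z^d\rtimes_\psi H,
\]
where $H$ is a finite group and $\psi\colon H\to\GL$ is a homomorphism. Each of them is realised with $\Z^d$ acting as the shifts and with symmetry group $\Z^d\times\ker\psi$. Those of block substitutions are exactly the ones obtained from homomorphisms $\psi\colon H\to W_d$.
\end{corollary}

\begin{proof}
No other groups occur, by Theorem~\ref{thm:structure}. Given $H$ and $\psi$, let $\A$ consist of three copies of $H$, and let $\lambda_h\in S_\A$ be left multiplication by $h$. The group $E=\{(\psi(h),\lambda_h):h\in H\}$ is isomorphic to $H$ and satisfies the conditions of Theorem~\ref{thm:real}.
\end{proof}

\begin{remark}
Take $E=P\times G$, where $G$ is a non-trivial finite group that acts on $\A=G$ by left multiplication. Then Theorem~\ref{thm:real} realises $(\Z^d\rtimes P)\times G$ on $|G|$ letters for every finite $P\leqslant\GL$. For trivial $G$, three letters suffice. Both alphabet sizes are optimal for the symmetry group $\Z^d\times G$. \exend
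\end{remark}

\begin{example}
A crystallographic group has no non-trivial finite normal subgroup, and its translation lattice is its unique maximal abelian normal subgroup. By Corollary~\ref{cor:class}, it is therefore the extended symmetry group of a bijective substitution if and only if it is symmorphic. In the plane, this admits $13$ of the $17$ wallpaper groups. Five of them contain a rotation of order $3$, and so cannot come from bijective block substitutions.

For a non-split case, let $d=1$ and let $\psi$ map $H=C_4$ onto $\{\pm1\}$. Then $\mathcal{S}(\X_\varrho)=\Z\times C_2$ and $\mathcal{R}(\X_\varrho)=\Z\rtimes C_4$. Every element of $\mathcal{R}(\X_\varrho)\setminus\mathcal{S}(\X_\varrho)$ has order $4$, so $\mathcal{R}(\X_\varrho)$ does not split over $\mathcal{S}(\X_\varrho)$. \exend
\end{example}

\section{Concluding remarks}

The proof of Theorem~\ref{thm:commute} gives no explicit bound for the exponent $k$ in general, and so we have no estimate for the running time of the algorithm. Our arguments are also topological throughout. It would be interesting to know whether Theorem~\ref{thm:rigid} has a measurable version, in the spirit of \cite{HP} and \cite{Cab}.

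Bijectivity cannot be dropped from Theorem~\ref{thm:structure}, as the substitutive Toeplitz shifts of \cite{CP} have infinitely many linear parts. In our proofs, it ensures that a single letter determines the supertile around it, once the position of that supertile is known. This leaves the following problem.

\begin{question}
Which infinite subgroups of $\GL$ are of the form $\mathcal{R}(\X_\varrho)/\mathcal{S}(\X_\varrho)$ for an aperiodic, primitive digit substitution $\varrho$ that is not bijective?
\end{question}

\end{document}
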